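\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dd}{\delta}
\newcommand{\ven}{\varepsilon}
\newcommand{\kp}{\kappa}
\newcommand{\ld}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\CC}{\mathbb C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\bA}{\boldsymbol A}
\newcommand{\bB}{\boldsymbol B}
\newcommand{\bC}{\boldsymbol C}
\newcommand{\bY}{\boldsymbol Y}
\newcommand{\bZ}{\boldsymbol Z}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{\textbf{Elliptic Solitons of the Lattice KP Equation\\ and the Discrete-Time Ruijsenaars Model}}
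\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The elliptic $(N,N')$-soliton solutions of the lattice Kadomtsev-Petviashvili (KP) equation, together with their confluent forms, are connected with the discrete-time elliptic Ruijsenaars model, as conjectured by Yoo-Kong and Nijhoff. The solitons with doubly periodic zeros are classified. They are shown to give exactly those states of the $M$-particle model whose spectral curve is irreducible of geometric genus one, for every $M$, every coupling and every type of singularity. In the nodal case this yields a closed formula for the orbits that tend to a moving crystal.
\end{abstract}

\section{The lattice KP equation and the Ruijsenaars model}

Soliton equations and integrable many-body systems are linked through the zeros of $\tau$-functions. A link with solitons was part of the motivation for the Ruijsenaars-Schneider (RS) model \cite{RS,R}, and it survives when all independent variables are discrete. Its elliptic case involves the following two systems.

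\medskip\noindent\emph{The bilinear lattice KP equation} \cite{Hirota}
\begin{equation}\label{KP}
\sg(\dd)\sg(\ven-\ld)\,\wt\tau\,\wh{\ol\tau}+\sg(\ven)\sg(\ld-\dd)\,\wh\tau\,\wt{\ol\tau}+\sg(\ld)\sg(\dd-\ven)\,\ol\tau\,\wh{\wt\tau}=0 .
\end{equation}
\emph{The discrete-time elliptic RS model} \cite{NRK}
\begin{equation}\label{dRS}
\prod_{j=1}^M\frac{\sg_L(x_i-\wh x_j)\,\sg_L(x_i-\check x_j+\dd)}{\sg_L(x_i-\wh x_j-\dd)\,\sg_L(x_i-\check x_j)}
=\gamma_m\prod_{j\ne i}\frac{\sg_L(x_i-x_j+\dd)}{\sg_L(x_i-x_j-\dd)},\qquad i=1,\dots,M .
\end{equation}
Here $\sg$ and $\sg_L$ are the sigma functions of two period lattices $\Lambda$ and $L$. The tilde, hat and bar raise $n$, $m$ and $h$ by one, and $\check x_j=x_j(m-1)$. The nonzero factors $\gamma_m$ carry no particle label. We call a solution of \eqref{dRS} \emph{uniform} if $\gamma_m=1$ and $\sum_ix_i(m)$ is linear in $m$. All variables are complex.

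In the rational and trigonometric limits, \eqref{dRS} is solved by explicit determinants which are also $\tau$-functions of the lattice KP equation \cite{NRK,YN2}. Building on \cite{NA}, Yoo-Kong and Nijhoff \cite{YN} constructed $(N,N')$-soliton solutions of the lattice KP equations on an elliptic seed. In their closing section they conjectured that these solutions are connected with \eqref{dRS}. Solitons of this kind have since been obtained by direct linearisation \cite{NSZ}, by bilinear, vertex operator and dressing methods \cite{LZ,Kakei,SF}, and from singular curves \cite{Nak,PZ}.

The pole solutions that are known to give elliptic particle systems have a different origin. They come from curves covering a torus \cite{Kri,TV}. Krichever, Wiegmann and Zabrodin \cite{KWZ} solved \eqref{dRS} in this way, by Riemann theta functions, and Penciak \cite{Pen} described the RS phase space by sheaves on such curves. Writing about the continuous KP hierarchy, Prokofev and Zabrodin \cite{PZ} remark that the two classes of solutions have ``(almost) nothing in common''. It is known from gauge theory, however, that particles placed on a finer lattice form an equilibrium, whose spectral curve degenerates to an unbranched cover of the torus \cite{DW,DHK,Hol}. Braden and Marshakov \cite{BM} discussed the corresponding solitonic limit of the Calogero-Moser system for small numbers of particles.

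In this paper we establish the conjectured connection and determine its exact extent. The main point is that the particles and the solitons must live on different, isogenous, tori.
\begin{itemize}
\item A soliton is $L$-periodic if and only if $L\subset\Lambda$ and its rapidities obey an explicit resonance condition. Its zeros then solve \eqref{dRS} with $M=[\Lambda:L]$ (Theorem \ref{thm:red}).
\item A state of the RS model comes from such a soliton if and only if its spectral curve is irreducible of geometric genus one. At most $M-1$ solitons are needed, and no other soliton produces further orbits (Theorems \ref{thm:main} and \ref{thm:orb}). This is the main result.
\item When the curve is nodal, all these solutions are given by one formula of Hirota type, which also describes the orbits asymptotic to a moving crystal (Theorem \ref{thm:hir} and Corollary \ref{cor:asy}).
\end{itemize}
Section 2 is preparatory, and we claim no novelty for the determinant formulae in it. The use of spaces of linear conditions follows Wilson \cite{Wil}. The factorised linear problem in Section 4 is of the kind introduced by Hasegawa \cite{Has}, and the count of zeros of an eigenvector determinant is a standard device of Krichever's method \cite{Kri,KWZ}.

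\section{Determinant scheme}

In this Section we write the solutions of \cite{YN} in a form that allows confluent rapidities and a continuous variable $x$ in place of $n\dd$.

\subsection{Basic ingredients}

Let $|\Lambda|$ be the area of a period cell, let $u^*$ be the complex conjugate of $u$, and put
\[
\eta(u)=\frac{\pi u^*}{|\Lambda|},\qquad \langle u,v\rangle=\frac{\eta(u)v-\eta(v)u}{2\pi i}\in\mathbb R .
\]
By Legendre's relation we can multiply the Weierstrass function by a Gaussian so that
\begin{equation}\label{quasi}
\sg(x+\omega)=\pm e^{\eta(\omega)(x+\omega/2)}\sg(x),\qquad \omega\in\Lambda,
\end{equation}
with the plus sign exactly for $\omega\in2\Lambda$. We use this normalisation throughout, and define $\sg_L,\eta_L$ in the same way. It amounts to a gauge transformation of \eqref{KP}. In \eqref{dRS} it only changes $\gamma_m$, and it has no effect on uniform solutions.

The lattice $\Lambda$ is self-dual for $\langle\,,\rangle$. If $L\subset\Lambda$ has index $M$, then $\eta=M\eta_L$, the dual of $L$ is $L^\vee=M^{-1}L$, and $G=L^\vee/\Lambda$ is a group of order $M$. Its characters are $g\mapsto e^{2\pi i\langle g,\omega\rangle}$ with $\omega\in\Lambda$. Since $\beta\ell+\eta(\ell)g=(\beta+\eta(g))\ell+2\pi i\langle\ell,g\rangle$, we have for $\beta,g\in\CC$
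\begin{equation}\label{char}
e^{\beta\ell+\eta(\ell)g}=1\ \text{ for all }\ell\in L\quad\Longleftrightarrow\quad \beta=-\eta(g)\ \text{ and }\ g\in L^\vee .
\end{equation}

A nonzero entire function with $f(x+\omega)=c_\omega e^{r\eta(\omega)x}f(x)$ for $\omega\in\Lambda$ is a \emph{theta function of order $r$}. It has the form $e^{bx+c}\prod_{i=1}^r\sg(x-x_i)$. Let $\cT_r(y)$ be the space of entire functions of $\kp$ with the multipliers of $\sg(\kp)^{r-1}\sg(\kp+y)$. For $r\ge1$ it has dimension $r$, and any basis $f_j$ obeys the Frobenius-Stickelberger formula
\begin{equation}\label{FS}
\det\big(f_j(\kp_i)\big)=c\,\Theta_r(y;\kp_1,\dots,\kp_r),\qquad
\Theta_r=\sg\Big(y+\sum_i\kp_i\Big)\prod_{i<j}\sg(\kp_i-\kp_j),
\end{equation}
where $c\ne0$ does not depend on the $\kp_i$. The plane-wave factors are
\[
P_\alpha(\kp)=\frac{\sg(\kp-\alpha)}{\sg(\kp)},\qquad P=P_\dd,\qquad \dd\notin\Lambda .
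\]

\subsection{The $\tau$-function and the wave function}

An \emph{elliptic soliton on $\Lambda$} is given by the following data:
\begin{itemize}
\item a constant $\xi_0$ and a finite set $S\subset\CC$, whose points are incongruent modulo $\Lambda$ to each other and to $0$ and $\dd$;
\item a branch of $w(\kp)=\dd^{-1}\log P(\kp)$ near each point of $S$;
\item a space $U$, with basis $u_1,\dots,u_d$, of functionals of the form $f\mapsto\sum_{a\in S}\sum_{j}c_{a,j}f^{(j)}(a)$, the sums being finite.
\end{itemize}
With $u_i$ acting on the variable $\kp_i$, its $\tau$-function is
\begin{equation}\label{tau}
\tau(x)=(u_1\otimes\dots\otimes u_d)\Big[\Theta_d(x+\xi_0;\kp_1,\dots,\kp_d)\prod_{i}e^{xw(\kp_i)}\Big].
\end{equation}
For $d=0$ this is the seed $\sg(x+\xi_0)$.

For $\varphi$ holomorphic near $S$, write $\varphi u$ for the functional $f\mapsto u(\varphi f)$. The shift $T_\alpha$ replaces $u_i$ by $P_\alpha u_i$ and $\xi_0$ by $\xi_0+\alpha$. Thus $T_0$ is the identity and $T_\dd\tau(x)=\tau(x+\dd)$. We call $\ven$ \emph{admissible} if it is not congruent to $0$, $\dd$ or a point of $S$. In that case $T_\ven$ is an invertible operation on solitons. The \emph{wave function} is the entire function
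\begin{equation}\label{F}
F(x,\kp)=T_\kp\tau(x)=(u_1\otimes\dots\otimes u_d)\Big[\Theta_{d+1}(x+\xi_0;\kp_1,\dots,\kp_d,\kp)\prod_i\frac{e^{xw(\kp_i)}}{\sg(\kp_i)}\Big].
\end{equation}

To recover the solutions of \cite{YN}, let $S=\{a_1,\dots,a_N,b_1,\dots,b_{N'}\}$, let $s(\kp)=\prod_j\sg(\kp-b_j)$, and let $\ev_a$ denote evaluation at $a$. Given an $N'\times N$ matrix $\bC$, take
\begin{equation}\label{YNU}
u_j=\ev_{b_j}+\sum_{i=1}^NC_{ji}\frac{s'(b_j)}{s(a_i)}\,\ev_{a_i},\qquad j=1,\dots,N'.
\end{equation}
Put $E=e^{xw}P_\ven^mP_\ld^h$ and $\xi=x+\xi_0+m\ven+h\ld+\sum_jb_j$. We use \eqref{FS} with the basis
\[
f_j(\kp)=\frac{\sg(\xi+\kp-b_j)}{\sg(\xi)\sg(\kp-b_j)}\,\frac{s(\kp)}{s'(b_j)},
\]
for which $\big(f_j(b_l)\big)$ is the unit matrix. This gives
\begin{equation}\label{YN}
T_\ven^mT_\ld^h\tau=\text{const}\cdot\sg(\xi)\prod_jE(b_j)\,\det(\boldsymbol 1+\bC\boldsymbol\Omega),\qquad
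\Omega_{ij}=\frac{E(a_i)}{E(b_j)}\frac{\sg(\xi+a_i-b_j)}{\sg(\xi)\sg(a_i-b_j)} .
\end{equation}
At $x=n\dd$ the determinant is the $\tau$-function of \cite{YN}, with rapidities $a_i$ and $-b_j$, and with constant factors absorbed in $\bC$.

We next show that \eqref{tau} never vanishes identically. Put
\[
\phi(x,\kp)=e^{xw(\kp)}\sg(x+\xi_0+\kp)\sg(\kp)^{d-1},\qquad \phi_i(x)=u_i\big(\phi(x,\cdot)\big).
\]
For generic $y$, the functions $P(\kp)^j\sg(y+j\dd+\kp)\sg(\kp)^{r-1}$ with $0\le j<r$ vanish to different orders at $\kp=0$, so they form a basis of $\cT_r(y)$. By \eqref{FS} with $r=d$, the Casoratian $\det\big(\phi_i(x+j\dd)\big)$ is a multiple of $\tau(x)$.

Suppose that $\tau\equiv0$. By Casorati's criterion $\sum_ic_i(x)\phi_i(x)=0$ for some $\dd$-periodic meromorphic functions $c_i$, not all zero. For generic $x_0$, the nonzero functional $\sum_ic_i(x_0)u_i$ then annihilates $\phi(x_0+j\dd,\cdot)$ for all $j\ge0$. Hence it annihilates $e^{x_0w}\sg^{d-r}\cT_r(x_0+\xi_0)$ for every $r$. This is impossible, because by Riemann-Roch the space $\cT_r$ realises all jets of a given order on $S$ when $r$ is large.

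Now let $u$ be any functional on $S$. By \eqref{F}, $u\big(e^{xw}F(x,\cdot)/\sg\big)$ is the expression \eqref{tau} for the $d+1$ functionals $u_1/\sg,\dots,u_d/\sg,u/\sg$. It therefore vanishes identically exactly when these are linearly dependent. Moreover, $F(x,\kp)$ is a determinant whose first $d$ rows are the values of the functionals $e^{xw}u_i/\sg$ on a basis of $\cT_{d+1}(x+\xi_0)$. These rows are independent whenever $F(x,0)=\tau(x)\ne0$. We have proved:

\begin{lemma}\label{lem:basic}
For every elliptic soliton the following hold.
\begin{enumerate}
\item[(i)] $\tau\not\equiv0$.
\item[(ii)] A functional $u$ on $S$ lies in $U$ if and only if $u\big(e^{xw}F(x,\cdot)/\sg\big)=0$ for all $x$.
\item[(iii)] If $\tau(x)\ne0$, then every $f\in\cT_{d+1}(x+\xi_0)$ with $u(e^{xw}f/\sg)=0$ for all $u\in U$ is a multiple of $F(x,\cdot)$.
\end{enumerate}
\end{lemma}

\subsection{Basic bilinear relations}

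As in \eqref{F}, the quantity $[\alpha,\beta]=\sg(\alpha-\beta)T_\alpha T_\beta\tau$ is a determinant of size $d+2$. Its first $d$ rows are fixed, and its last two rows are the values of a basis of $\cT_{d+2}(x+\xi_0)$ at $\alpha$ and $\beta$. It therefore obeys the Pl\"ucker relation
\[
[\dd,0][\ven,\kp]+[\ven,0][\kp,\dd]+[\kp,0][\dd,\ven]=0 .
\]
With a hat for $T_\ven$, this reads
\begin{multline}\label{three}
\sg(\dd)\sg(\ven-\kp)\,\tau(x+\dd)\wh F(x,\kp)+\sg(\ven)\sg(\kp-\dd)\,\wh\tau(x)F(x+\dd,\kp)\\
+\sg(\kp)\sg(\dd-\ven)\,\wh\tau(x+\dd)F(x,\kp)=0 .
\end{multline}
For $\kp=\ld$ it says that $T_\dd^nT_\ven^mT_\ld^h\tau$ solves \eqref{KP}.

Let $y$ be a zero of $\tau$. At $x=y-\dd$ the first term of \eqref{three} drops out, which gives \eqref{fwd} below. Next write \eqref{three} for $\check\tau=T_{\ven'}^{-1}\tau$, with $\ven'$ in place of $\ven$. At $x=y$ its second term drops out, and at $x=y-\dd$ its third term does. We eliminate $\check F(y,\kp)$ between these two equations and cancel the factor $\sg(\dd)\sg(\ven'-\kp)$. This gives \eqref{bwd}.

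\begin{lemma}\label{lem:zero}
Let $\ven,\ven'$ be admissible, $\wh\tau=T_\ven\tau$ and $\check\tau=T_{\ven'}^{-1}\tau$. At every zero $y$ of $\tau$ we have, identically in $\kp$,
\begin{align}
P(\kp)F(y,\kp)\,\wh\tau(y-\dd)&=P(\ven)\,\wh\tau(y)\,F(y-\dd,\kp),\label{fwd}\\
P(\kp)F(y,\kp)\,\tau(y-\dd)\check\tau(y+\dd)&=-P(\ven')\,\tau(y+\dd)\check\tau(y)\,F(y-\dd,\kp).\label{bwd}
\end{align}
\end{lemma}

\section{Reduction to the Ruijsenaars model}

Let $L$ be any lattice in $\CC$. We call a soliton \emph{$L$-periodic} if, for every $\kp$, the zeros of $F(\cdot,\kp)$ are invariant under $L$, together with their multiplicities. Put
\[
\chi_\ell(\kp)=e^{\ell w(\kp)+\eta(\ell)\kp}.
\]
For $\ell\in\Lambda$, equation \eqref{quasi} gives
\begin{equation}\label{transl}
F_U(x+\ell,\kp)=\pm e^{\eta(\ell)(x+\xi_0+\kp+\ell/2)}F_{\chi_\ell U}(x,\kp),
\end{equation}
where the subscript shows the space of functionals, and $\chi_\ell U$ has the basis $\chi_\ell u_i$. So the soliton is $L$-periodic if $L\subset\Lambda$ and $\chi_\ell U=U$ for all $\ell\in L$.

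Conversely, let the soliton be $L$-periodic, take $\ell\in L$, and put $q=F(x+\ell,\kp)/F(x,\kp)$. The divisor of $q$ on $\CC^2$ can contain only lines $\kp=\text{const}$. Along such a line the numerator and the denominator vanish to the same order, so $q$ is entire and has no zeros. Since $F(x,\cdot)\in\cT_{d+1}(x+\xi_0)$, we have
\[
q(x,\kp+\omega)=e^{\eta(\omega)\ell}q(x,\kp),\qquad\omega\in\Lambda .
\]
Hence $\beta=\partial_\kp\log q$ does not depend on $\kp$, and $e^{\beta\omega-\eta(\omega)\ell}=1$ for all $\omega\in\Lambda$. By \eqref{char}, applied to $\Lambda$ itself, $\ell\in\Lambda$ and $\beta=\eta(\ell)$. Then \eqref{transl} shows that $F_{\chi_\ell U}/F_U$ depends only on $x$, and Lemma \ref{lem:basic}(ii) gives $\chi_\ell U=U$.

For the space \eqref{YNU} this condition reads $C_{ji}\big(\chi_\ell(a_i)-\chi_\ell(b_j)\big)=0$. By \eqref{char}, $\chi_\ell(a)=\chi_\ell(b)$ holds for all $\ell\in L$ exactly when $a-b\in L^\vee$ and $w(a)+\eta(a)=w(b)+\eta(b)$. We therefore call two points $a,b$, incongruent modulo $\Lambda$, \emph{resonant} if
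\begin{equation}\label{res}
a-b\in L^\vee\qquad\text{and}\qquad e^{\eta(a)\dd}P(a)=e^{\eta(b)\dd}P(b).
\end{equation}
On a set of mutually resonant points, the branches can always be chosen so that $w+\eta$ takes a single value.

Now take an $L$-periodic soliton and admissible parameters $\ven_0,\ven_1,\dots$, and put $M=[\Lambda:L]$. By \eqref{transl} and Lemma \ref{lem:basic}(i), each shifted $\tau$-function is a theta function of order $M$ for $L$:
\begin{equation}\label{taum}
\tau_m(x):=T_{\ven_{m-1}}\cdots T_{\ven_0}\tau(x)=e^{\beta_mx+c_m}\prod_{i=1}^M\sg_L\big(x-x_i(m)\big).
\end{equation}
Apply \eqref{bwd} to $\tau_m$, with $y=x_i(m)$, $\ven'=\ven_{m-1}$ and $\kp=\ven_m$. The result is \eqref{dRS}, with its denominators cleared, and with
\[
\gamma_m=\frac{P(\ven_{m-1})}{P(\ven_m)}\,e^{-\dd(\beta_{m+1}-2\beta_m+\beta_{m-1})}.
\]
If all $\ven_m$ equal $\ven$, the multipliers of $\tau_m(x-m\ven)$ do not depend on $m$. We can then choose the representatives $x_i(m)$ so that $\beta_m=\beta_0$ and $\sum_ix_i(m)=\sum_ix_i(0)-mM\ven$. Altogether we obtain:

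\begin{theorem}\label{thm:red}
An elliptic soliton on $\Lambda$ is $L$-periodic if and only if $L\subset\Lambda$ and $\chi_\ell U=U$ for all $\ell\in L$. In particular, the $(N,N')$-soliton \eqref{YN} is $L$-periodic for a suitable choice of branches if and only if $L\subset\Lambda$ and $a_i,b_j$ are resonant whenever $C_{ji}\ne0$.

For an $L$-periodic soliton, the $M=[\Lambda:L]$ zeros in \eqref{taum} satisfy the equations \eqref{dRS} with denominators cleared. For constant $\ven_m$ they form a uniform solution.
\end{theorem}

\section{The inverse problem}

We now start from the particles. Only $L$, $M$ and $\dd\notin L$ are given.

\subsection{The spectral curve}

A \emph{state} consists of positions $x_1,\dots,x_M$, distinct modulo $L$, and nonzero numbers $v_1,\dots,v_M$, the exponentiated momenta. Put $\theta(x)=\prod_i\sg_L(x-x_i)$, and let $V_z$ be the space of entire functions with the $L$-multipliers of $\theta(x+z/M)$. Consider the linear problem
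\begin{equation}\label{lin}
k\,f(x_i)=v_i\,f(x_i-\dd),\qquad i=1,\dots,M,\qquad f\in V_z .
\end{equation}
Fix a basis $\theta_1,\dots,\theta_M$ of $V_0$. In the basis $\theta_j(x+z/M)$ of $V_z$, the matrix of \eqref{lin} is $k\bA(z)-\bB(z)$, where
\[
A_{ij}=\theta_j(x_i+z/M),\qquad B_{ij}=v_i\,\theta_j(x_i-\dd+z/M).
\]
We expand its determinant by rows and use \eqref{FS} for the lattice $L$. Up to a nonzero constant the result is
\begin{equation}\label{R}
R(k,z)=\sum_{r=0}^M(-1)^rH_r\,\sg_L(z-r\dd)\,k^{M-r},\qquad
H_r=\sum_{|I|=r}\ \prod_{i\in I}v_i\prod_{i\in I,\,j\notin I}\frac{\sg_L(x_i-x_j-\dd)}{\sg_L(x_i-x_j)} .
\end{equation}
The $H_r$ are the integrals of Ruijsenaars \cite{R}. The equation $R=0$ is invariant under
\begin{equation}\label{act}
(z,k)\mapsto\big(z+\ell,\,e^{-\eta_L(\ell)\dd}k\big),\qquad \ell\in L,
\end{equation}
and defines the \emph{spectral curve} $\Gamma$ in the ruled surface $(\CC\times\mathbb P^1)/L$.

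An \emph{orbit} is a sequence $x(m)$, $m\ge0$, of configurations of distinct particles, which satisfies \eqref{dRS} for $m\ge1$ with all factors nonzero. Its state at time $m$ is defined by
\begin{equation}\label{v}
v_i=\frac{\wh\theta(x_i)}{\wh\theta(x_i-\dd)},\qquad\text{so that \eqref{dRS} reads}\qquad
v_i=-\gamma_m\frac{\theta(x_i+\dd)\,\check\theta(x_i)}{\theta(x_i-\dd)\,\check\theta(x_i+\dd)} .
\end{equation}
By the Lax representation of \cite[Section 2]{NRK}, we have $H_r(m)=\gamma_m^rH_r(m-1)$ along an orbit. Put $z_m=\sum_i\big(x_i(m)-x_i(m+1)\big)$. The function $\wh\theta$ lies in $V_{z_m}$ and solves \eqref{lin} with $k=1$. So $(z_m,1)$ lies on the spectral curve at time $m$. We call the step \emph{ordinary} if this is a smooth point of the curve.

Finally, a soliton \emph{carries} a state if $\tau=e^{bx+c}\theta$ and, for some constant $t\ne0$,
\begin{equation}\label{carry}
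t\,P(\kp)F(x_i,\kp)=v_i\,F(x_i-\dd,\kp)\qquad\text{for all $i$ and $\kp$.}
\end{equation}
By \eqref{fwd}, if the zeros in \eqref{taum} form an orbit, then $\tau_m$ carries its state at time $m$.

\subsection{Curves of genus one}

Let $\Lambda\supset L$ have index $M$, with $\dd\notin\Lambda$. The function $k_g(\kp)=e^{\eta(g)\dd}P(\kp+g)$, for $g\in L^\vee$, depends only on the class of $g$ in $G$. We say that a state is of \emph{type $\Lambda$} if, for some $t\neq0$,
\begin{equation}\label{type}
R(k,M\kp)=\sg_L(M\kp)\prod_{g\in G}\big(k-t\,k_g(\kp)\big).
\end{equation}

A single root is enough to force \eqref{type}. Let $\Lambda$ be any lattice with $|L|=M|\Lambda|$ and $\dd\notin\Lambda$, and suppose that $t'P(\kp-\kp_1)$ is a root of $R(\cdot,M\kp)$ for all $\kp$. The polynomial $R/\sg_L(z)$ is monic in $k$, and its coefficients are holomorphic for $z\notin L$. So the poles $\kp_1+\Lambda$ of the root lie in $M^{-1}L$. It follows that $M\Lambda\subset L$, with index $M$. Therefore $ML\subset M\Lambda$, that is, $L\subset\Lambda$, and also $\kp_1\in L^\vee$. By \eqref{act} all the functions $tk_g$ are roots, for a suitable $t$. They are distinct, because their poles are. Thus we have:

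\begin{lemma}\label{lem:root}
Let $|L|=M|\Lambda|$ and $\dd\notin\Lambda$. If $R\big(t'P(\kp-\kp_1),M\kp\big)\equiv0$ for some constants $t'\ne0$ and $\kp_1$, then $L\subset\Lambda$ and the state is of type $\Lambda$.
\end{lemma}

Suppose that an $L$-periodic soliton on $\Lambda$ carries the state. By \eqref{transl} and \eqref{carry}, $e^{-bx}F(x,\kp)$ lies in $V_{M\kp}$ and solves \eqref{lin} with $k$ a constant multiple of $P(\kp)$. Hence the state is of type $\Lambda$. For example, the seed carries the \emph{crystal} states, in which the $x_i$ represent $(\Lambda-\xi_0)/L$ and $v_i$ is proportional to $e^{\eta(x_i)\dd}$. So a state is of type $\Lambda$ exactly when it has the same integrals as one of these crystals.

If \eqref{type} holds, each zero of $\sg_L(M\kp)$ is cancelled by the pole of exactly one $k_g$, so $\Gamma$ contains no fibre. The map $\kp\mapsto(M\kp,tP(\kp))$ then takes $\CC/\Lambda$ birationally onto $\Gamma$. Hence $\Gamma$ is reduced and irreducible, of geometric genus one.

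Conversely, suppose that $\Gamma$ has these properties. By Riemann-Hurwitz its normalisation is an unramified cover of $\CC/L$ of degree $M$. Since $k^{-M}R=\sg_L(z)+O(1/k)$, the only point of $\Gamma$ with $k=\infty$ lies over $z=0$. It is smooth, and $1/k$ is a local coordinate there. We take it as origin and write the normalisation as $\CC/M\Lambda$, where $|L|=M|\Lambda|$. Then $k$ becomes a meromorphic function of $\kp=z/M$. Its poles are simple and form the lattice $\Lambda$, and by \eqref{act} it obeys $k(\kp+\omega)=e^{-\eta(\omega)\dd}k(\kp)$. So $k(\kp)\sg(\kp)$ lies in $\cT_1(-\dd)$ and does not vanish at $0$. It follows that $\dd\notin\Lambda$ and $k=tP$. By Lemma \ref{lem:root} the state is of type $\Lambda$.

For later use, note that for $g\neq0$ in $G$ the function
\begin{equation}\label{ratio}
\frac{k_g(\kp)}{k_0(\kp)}=e^{\eta(g)\dd}\,\frac{\sg(\kp+g-\dd)\,\sg(\kp)}{\sg(\kp+g)\,\sg(\kp-\dd)}
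\end{equation}
is elliptic of degree exactly two. It equals $1$ precisely when $\kp$ and $\kp+g$ are resonant.

\subsection{Reconstruction of the soliton}\label{sec:rec}

Take a state of type $\Lambda$, and rescale the $v_i$ so that $t=1$ in \eqref{type}. We construct a soliton that carries it. Nothing is assumed about the singularities of $\Gamma$.

\medskip\noindent\textbf{The eigenfunction.}
For generic $\kp$ the root $k=P(\kp)$ of $R(\cdot,M\kp)$ is simple, so \eqref{lin} has a one-dimensional space of solutions. Take a nonzero column of the adjugate of $\sg(\kp-\dd)\bA(M\kp)-\sg(\kp)\bB(M\kp)$, and divide out the common zeros of its entries. This gives an entire function $\Psi(x,\kp)$ with $\Psi(\cdot,\kp)\in V_{M\kp}\setminus\{0\}$ for every $\kp$, and with
\begin{equation}\label{Psi}
\sg(\kp-\dd)\,\Psi(x_i,\kp)=v_i\,\sg(\kp)\,\Psi(x_i-\dd,\kp).
\end{equation}
It is unique up to an entire factor in $\kp$ without zeros. Setting $\kp=0$ shows that $\Psi(x,0)$ is a nonzero multiple of $\theta(x)$.

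For $g\in L^\vee$ put
\[
\Psi_g(x,\kp)=e^{-\eta(g)x}\Psi(x,\kp+g).
\]
By \eqref{char} this function lies in $V_{M\kp}$, and it solves \eqref{lin} with $k=k_g(\kp)$. For $\omega\in\Lambda$, uniqueness gives $\Psi_\omega=q_\omega(\kp)\Psi$, where the $q_\omega$ are entire and have no zeros. They form a factor of automorphy, and so define a line bundle on $\CC/\Lambda$. Every such bundle belongs to a divisor $d\,[0]+[-\xi_0]$ with $d\in\mathbb Z$ and $\xi_0\in\CC$. After renormalising $\Psi$ we may therefore assume that
\begin{equation}\label{PsiT}
\Psi(x,\cdot)\in\cT_{d+1}(x+\xi_0)\qquad\text{for all }x .
\end{equation}

\medskip\noindent\textbf{The determinant of eigenvectors.}
Fix representatives $g$ of $G$. Let $\bZ(\kp)$ be the matrix whose columns are the coordinates of the $\Psi_g(\cdot,\kp)$ in the basis $\theta_j(x+\kp)$. Its determinant $\Delta$ is not identically zero, because the eigenvalues $k_g$ are distinct. We have
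\[
W(\kp):=\det\big(\Psi_g(x_i,\kp)\big)=\det\bA(M\kp)\,\Delta(\kp)=\text{const}\cdot\sg_L(M\kp)\,\Delta(\kp).
\]
By \eqref{PsiT}, $W$ is a theta function of order $M(d+1)$ for $\Lambda$. Its zeros are invariant under $L^\vee$, since a translation by $L^\vee$ permutes the columns and multiplies rows and columns by nonvanishing factors. The function $\sg_L(M\kp)$ has one zero modulo $L^\vee$. Hence $\Delta$ has exactly $d$ zeros modulo $L^\vee$, counted with multiplicity. In particular $d\ge0$.

\medskip\noindent\textbf{The linear conditions.}
Let $\kp_0$ run over representatives of these zeros. Let $\cO$ be the ring of holomorphic germs at $\kp_0$, and let $\cF\subset\cO^G$ be the $\cO$-module generated by the rows of $\bZ$. It contains $\Delta\cO^G$ and has codimension $\ord_{\kp_0}\Delta$. For every $x$ it contains the row $\big(\Psi_g(x,\cdot)\big)_g$. Since no column of $\bZ(\kp_0)$ vanishes, it also contains a row $\rho$ whose entries are all units.

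Choose $k_*\in\CC$ different from all the values $k_g(\kp_0)\in\mathbb P^1$. By \eqref{type}, the matrix $\bY=(\bB-k_*\bA)^{-1}\bA$, taken at $z=M\kp$, is holomorphic at $\kp_0$. It satisfies
\[
\bY\bZ=\bZ\operatorname{diag}(n_g),\qquad n_g=\frac1{k_g-k_*}\in\cO .
\]
The same relation holds for any holomorphic function of $\bY$. Consequently
\begin{equation}\label{stable}
(f_g)_g\in\cF\quad\Longrightarrow\quad\big(\varphi(k_g)f_g\big)_g\in\cF
\end{equation}
for every $\varphi$ that is holomorphic near the finite set $\{k_g(\kp_0)\}\subset\mathbb P^1$.

Call a value $k_g(\kp_0)$ \emph{shared} if it is also taken for another element of $G$. The values $0$ and $\infty$ are never shared, because $P$ has one zero and one pole modulo $\Lambda$. If $k_g(\kp_0)$ is not shared, apply \eqref{stable} to $\rho$, with $\varphi=1$ near this value and $\varphi=0$ near the others. This shows that $\cF$ contains the whole $g$-th summand of $\cO^G$.

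Identify the $g$-th summand with the germs at $\kp_0+g$. Let $S$ be the set of all points $\kp_0+g$ with a shared value. The annihilator of each $\cF$ then consists of functionals on $S$. Let $U'$ be the direct sum of these annihilators over all $\kp_0$, and put $U=\sg U'$. Then
\[
\dim U=\sum_{\kp_0}\ord_{\kp_0}\Delta=d .
\]

Choose a logarithm near each shared value, and define the branches by
\[
w(\kp+g)=\dd^{-1}\log k_g(\kp)-\eta(g),\qquad \kp\text{ near }\kp_0 .
\]
For $x\in\CC$ and $\ell\in L$ we then have
\[
k_g(\kp)^{x/\dd}\,\Psi_g(x,\kp)=e^{xw(\kp+g)}\Psi(x,\kp+g),\qquad
\chi_\ell(\kp+g)=e^{\eta(\ell)\kp}\,k_g(\kp)^{\ell/\dd}.
\]
Use \eqref{stable} with $\varphi$ equal to $k^{x/\dd}$, or to $k^{\ell/\dd}$, near the shared values and to zero near the others. The first identity gives
\begin{equation}\label{ann}
u\big(e^{xw}\Psi(x,\cdot)/\sg\big)=0\qquad\text{for all }u\in U,\ x\in\CC .
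\end{equation}
The second gives $\chi_\ell U=U$. So $(\xi_0,S,w,U)$ is an $L$-periodic soliton.

\medskip\noindent\textbf{Identification of the $\tau$-function.}
Let $\tau$ and $F$ belong to this soliton. By \eqref{PsiT}, \eqref{ann} and Lemma \ref{lem:basic}(iii),
\[
\Psi(x,\kp)=\varrho(x)F(x,\kp),\qquad \varrho=\text{const}\cdot\theta/\tau ,
\]
where $\varrho$ is found by setting $\kp=0$. If $\varrho$ had a zero $x_*$, all the $\Psi_g(\cdot,\kp)$ would vanish at $x_*$. For generic $\kp$ they span $V_{M\kp}$, which contains $\theta(x+\kp)$, so this is impossible. Hence every zero of $\theta$ is a zero of $\tau$. By Theorem \ref{thm:red}, $\tau$ is a theta function of order $M$ for $L$. Therefore $\tau=e^{bx+c}\theta$, and \eqref{Psi} becomes \eqref{carry}. The soliton carries the state.

\medskip\noindent\textbf{The number of solitons.}
The module $\cF$ contains the rows $(n_g^{\,j}\rho_g)_g$ for $0\le j<M$. Their determinant is a unit times a Vandermonde determinant, so
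\[
\ord_{\kp_0}\Delta\le\tfrac12\sum_{g\ne g'}\ord_{\kp_0}(n_g-n_{g'}).
\]
The function $n_g-n_{g'}$ has the same zeros, with the same orders, as $k_g/k_{g'}-1$. Also $(k_g/k_{g'})(\kp)=(k_{g-g'}/k_0)(\kp+g')$. Summing over $\kp_0$, we see that $2d$ is at most the total number of roots modulo $\Lambda$ of the $M-1$ equations $k_g/k_0=1$. By \eqref{ratio} this number is $2(M-1)$.

Together with the previous subsection, this proves the main result.

\begin{theorem}\label{thm:main}
Let $\dd\notin L$. For a state of the $M$-particle elliptic RS model the following are equivalent.
\begin{enumerate}
\item[(a)] The spectral curve is reduced and irreducible, of geometric genus one.
\item[(b)] The state is of type $\Lambda$ for some lattice $\Lambda\supset L$ of index $M$ with $\dd\notin\Lambda$.
\item[(c)] The state is carried by an $L$-periodic elliptic soliton.
\end{enumerate}
The soliton in (c) can be chosen on the lattice $\Lambda$ of (b), with $\dim U\le M-1$, and so that every point of $S$ is resonant with another one.
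\end{theorem}

The theorem restricts the momenta only. Fix positions with $x_i-x_j\notin L\cup(\dd+L)$ for $i\ne j$. Then $H_r$ is a homogeneous polynomial of degree $r$ in $v$. If exactly $r$ of the $v_i$ are nonzero, $H_r$ reduces to one nonzero term. So $H_1,\dots,H_M$ have no common zero other than $v=0$. By B\'ezout's theorem they take any prescribed values at $M!$ points, counted with multiplicity. For the values in \eqref{type} we have $\prod_iv_i=H_M\ne0$, so all these points are states. Hence:

\begin{corollary}\label{cor:count}
Let $x_i-x_j\notin L\cup(\dd+L)$ for $i\ne j$, and let $\Lambda\supset L$ have index $M$, with $\dd\notin\Lambda$. Then the points $x_i+L$ are the zeros of an $L$-periodic soliton on $\Lambda$. Up to a common rescaling of the $v_i$, such solitons carry exactly $M!$ states with these positions, counted with multiplicity.
\end{corollary}

\subsection{Orbits}

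Consider an orbit whose initial state is of type $\Lambda$, and let $\tau$ be the soliton of Theorem \ref{thm:main}. If the first step is ordinary, there is exactly one $g\in G$ with $tk_g(z_0/M)=1$. Put $\ven_0=z_0/M+g$. This point is resonant with no other, and $P(\ven_0)\ne0,\infty$, so it is admissible.

Both $\wh\theta$ and $e^{-(b+\eta(g))x}T_{\ven_0}\tau$ are nonzero solutions of \eqref{lin} at $(z_0,1)$. They are proportional, because $k=1$ is a simple root. So the zeros of $T_{\ven_0}\tau$ are the positions $x(1)$. Comparing \eqref{bwd} with the second equation in \eqref{v} shows that $T_{\ven_0}\tau$ carries the state at time $1$. The argument can be repeated as long as the steps are ordinary. For a uniform orbit, $z_m$ and the $H_r$ are constant. Then all steps are ordinary if the first one is, and $\ven_m=\ven_0$.

It remains to see that a soliton which is not assumed to be periodic gives no other orbits. Take any soliton, on any lattice $\Lambda$, and an admissible $\ven$. Suppose that the zeros of $\tau$ and $\wh\tau=T_\ven\tau$ are simple and form the sets $x(0)+L$ and $x(1)+L$ of an orbit.

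The functionals on $S$ of bounded order form a finite-dimensional space, on which $\Lambda$ acts through $\omega\mapsto\chi_\omega$. The function $F$ depends linearly on $u_1\wedge\dots\wedge u_d$. So \eqref{transl} has the following consequence.
\begin{itemize}
\item[$(*)$] The $\Lambda$-translates in $x$ of $F(x,\kp)/\sg(x+\xi_0)$ span a finite-dimensional space. The characters of $\Lambda$ that occur in it are of the form $e^{\eta(\omega)\kp}\vartheta(\omega)$, with $\vartheta$ in a finite set independent of $\kp$.
\end{itemize}

The entire function $\tau$ has order at most two, so $\tau=e^{ax^2+bx+c}\theta$ by Hadamard's theorem. For $\omega\in\Lambda$ and $\ell\in L$, the shift $x\mapsto x+\ell$ multiplies the function $e^{-\eta(\omega)x}\tau(x+\omega)/\tau(x)$ by $e^{Q(\ell,\omega)}$, where
\[
Q(\ell,\omega)=2a\ell\omega+M\eta_L(\ell)\omega-\eta(\omega)\ell .
\]
By $(*)$ with $\kp=0$, these functions span a finite-dimensional space. Functions with different multipliers are linearly independent, so the homomorphism $\omega\mapsto e^{Q(\cdot,\omega)}$ has finite image. Thus $Q(L,\Lambda)\subset2\pi i\mathbb Q$. As $Q$ is real-bilinear, it follows that
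\[
\operatorname{Re}Q(u,u)=\operatorname{Re}(2au^2)+\pi\Big(\frac M{|L|}-\frac1{|\Lambda|}\Big)|u|^2=0\qquad\text{for all }u\in\CC .
\]
Hence $a=0$, $|L|=M|\Lambda|$ and $Q=2\pi i\langle\,,\rangle$. The rationality of $\langle L,\Lambda\rangle$ means that $L\cap\Lambda$ has finite index in $L$. In the same way, $\wh\tau$ is $\wh\theta$ times the exponential of a linear function.

Now put $\psi(x)=F(x,\kp)/\wh\tau(x)$. The quotient $\sg(x+\xi_0)/\wh\tau(x)$ has constant multipliers under $L\cap\Lambda$. Since the index is finite, $(*)$ holds for the $L$-translates of $\psi$ as well. By \eqref{fwd},
\[
P(\kp)\psi(y)=P(\ven)\psi(y-\dd)\qquad\text{for all }y\in x(0)+L .
\]
These conditions are invariant under $L$. For generic $\kp$, the span of the translates therefore contains a nonzero solution $\psi_0$ with multipliers $e^{\eta(\ell)\kp}\vartheta(\ell)$.

One character $\vartheta$ occurs for uncountably many $\kp$. Like any character of $L$, it can be written as $\vartheta(\ell)=e^{\beta\ell+\eta(\ell)\kp_2}$. Then $e^{-\beta x}\psi_0\wh\theta$ is entire and solves \eqref{lin} with
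\[
z=z_0+M(\kp+\kp_2),\qquad k=e^{\beta\dd}P(\kp)/P(\ven).
\]
By the identity theorem $R$ vanishes along this whole curve, and Lemma \ref{lem:root} shows that the initial state is of type $\Lambda$. We have proved:

\begin{theorem}\label{thm:orb}
Let $x(m)$ be an orbit of \eqref{dRS}.
\begin{enumerate}
\item[(i)] Suppose that $x(0)+L$ and $x(1)+L$ are the zero divisors of $\tau$ and $T_\ven\tau$, for some elliptic soliton on some lattice $\Lambda$ and some admissible $\ven$. Then $L\subset\Lambda$, and the initial state satisfies the conditions of Theorem \ref{thm:main}.
\item[(ii)] Suppose that the initial state satisfies these conditions and all steps are ordinary. Then the orbit is given by \eqref{taum} for an $L$-periodic soliton with $\dim U\le M-1$. For a uniform orbit the $\ven_m$ can be taken equal.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remark}: On a curve of type $\Lambda$, a step can fail to be ordinary for at most $M-1$ values of $z_m$ modulo $L$. After such a step the state is still of type $\Lambda$, by conservation of the integrals. It is therefore still carried by a soliton, although the new soliton need not be a lattice shift of the old one.

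\section{Hirota form of the particle solutions}

In this Section we fix $\Lambda\supset L$ of index $M$ and make the solutions explicit.

\subsection{The resonant rapidities}

By \eqref{ratio} there are $M-1$ unordered resonant pairs modulo $\Lambda$, counted with multiplicity. We speak of the \emph{nodal case} if all roots of the equations $k_g/k_0=1$ are simple and no three points are mutually resonant. To see when this happens, write these equations as
\[
D_g(\kp,\dd):=e^{\eta(g)\dd}\sg(\kp+g-\dd)\sg(\kp)-\sg(\kp+g)\sg(\kp-\dd)=0 .
\]
Each of them defines a curve in the compact surface $\CC/\Lambda\times\CC/L$. Multiple roots and resonant triples solve, respectively, the systems
\begin{equation}\label{bad}
D_g=\partial_\kp D_g=0\qquad\text{and}\qquad D_g(\kp,\dd)=D_{g'}(\kp,\dd)=D_{g'-g}(\kp+g,\dd)=0 .
\end{equation}
By compactness, each system is solvable either for all $\dd$ or for finitely many $\dd$ modulo $L$.

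At $\dd=\omega\in\Lambda$, the function $D_g$ is a nonvanishing multiple of
\[
\big(e^{2\pi i\langle g,\omega\rangle}-1\big)\,\sg(\kp)\,\sg(\kp+g).
\]
If the character defined by $\omega$ is nontrivial on $g$, the roots are $0$ and $-g$, and they are simple. So the first system is solvable for only finitely many $\dd$. The same holds for the second, provided that some character is nontrivial on each of $g$, $g'$ and $g'-g$. Indeed, the sets $\{0,-g\}$, $\{0,-g'\}$ and $\{-g,-g'\}$ have no common point.

Let $o_1,o_2,o_3$ be the orders of these three nonzero elements. If two of the orders equal $2$, so does the third. If two of them are $2$ and $3$, the third is $6$. So $\sum_j1/o_j\le1$ unless all three equal $2$. The characters that are trivial on an element of order $o$ form a subgroup of index $o$. Subgroups share the identity, so three of them with $\sum_j1/o_j\le1$ cannot cover the character group. The required character thus exists unless all three orders equal $2$.

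Finally, let $\nu_1,\nu_2,\nu_3$ be the nonzero half-periods of $\Lambda$. From \eqref{quasi},
\[
e^{\eta(\nu_j)\dd}P(\dd/2+\nu_j)=1,\qquad j=1,2,3 .
\]
Hence the two roots for $g=\nu_1$ are $\dd/2+\nu_2$ and $\dd/2+\nu_3$, and similarly for $\nu_2$ and $\nu_3$. All three $\nu_j$ lie in $L^\vee$ exactly when $L\subset2\Lambda$. This gives:

\begin{lemma}\label{lem:nodal}
If $L\not\subset2\Lambda$, and in particular if $4\nmid M$, the nodal case holds for all but finitely many $\dd$ modulo $L$. If $L\subset2\Lambda$, the three points $\dd/2+\nu_j$ are mutually resonant for every $\dd\notin\Lambda$. For all but finitely many $\dd$ modulo $L$, the remaining resonant points then form $M-4$ disjoint simple pairs.
\end{lemma}

\noindent\textbf{Remark}: The triple supports periodic $(2,1)$- and $(1,2)$-solitons, so the rectangular matrices $\bC$ of \cite{YN} do occur. It also shows that derivatives must be allowed in $U$. For $L=2\Lambda$ the states of type $\Lambda$ with $t=1$ form a four-dimensional family, by Corollary \ref{cor:count}. A periodic space $U$ without derivatives is the sum of a subspace on the triple and of single evaluations. The single evaluations only shift $\xi_0$ and rescale the other functionals. Such spaces supply at most three parameters, including $\xi_0$.

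\subsection{The explicit formula and its asymptotics}

Assume the nodal case. Denote the resonant pairs by $(a_r,b_r)$, for $r=1,\dots,M-1$, and put
\[
g_I=\sum_{r\in I}(a_r-b_r),\qquad
\mu_r(\ven)=e^{\eta(a_r-b_r)\ven}\frac{P_\ven(a_r)}{P_\ven(b_r)},\qquad
K_{rs}=\frac{\sg(a_r-a_s)\sg(b_r-b_s)}{\sg(a_r-b_s)\sg(b_r-a_s)} .
\]
From now on, admissibility refers to the set of all $a_r$ and $b_r$.

By \eqref{stable} with locally constant $\varphi$, each module $\cF$ of Section \ref{sec:rec} splits into summands, one for each value $k_g(\kp_0)$. The summand of a pair contains $(\rho_g,\rho_{g'})$ and $(n_g\rho_g,n_{g'}\rho_{g'})$, where $n_g-n_{g'}$ has a simple zero. So it is either all of $\cO^2$, or it is cut out by one relation between the two values at $\kp_0$, with both coefficients nonzero. Hence $U$ is spanned by functionals $\ev_{b_r}+c'_r\ev_{a_r}$, with $r$ in some subset $J$. Conversely, every such space gives a periodic soliton, by Theorem \ref{thm:red}.

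We expand \eqref{tau} for this space, using
\[
E(a_r)/E(b_r)=e^{-\eta(a_r-b_r)(x+m\ven+h\ld)}\mu_r(\ven)^m\mu_r(\ld)^h .
\]
We drop a constant and the factor $\prod_{r\in J}E(b_r)$, and absorb $\sum_{r\in J}b_r$ in $\xi_0$. With $\xi=x+\xi_0+m\ven+h\ld$ the result is
\begin{equation}\label{hirota}
\sum_{I\subset\{1,\dots,M-1\}}\ \prod_{r\in I}c_r\,\mu_r(\ven)^m\mu_r(\ld)^h\prod_{\substack{r,s\in I\\ r<s}}K_{rs}\ \ e^{-\eta(g_I)\xi}\,\sg(\xi+g_I).
\end{equation}
Here $c_r$ is a nonzero multiple of $c_r'$ for $r\in J$, and $c_r=0$ otherwise. Another choice of representatives for $a_r,b_r$ only rescales the $c_r$. Theorems \ref{thm:red} and \ref{thm:orb} now give:

\begin{theorem}\label{thm:hir}
In the nodal case, let $\ven,\ld$ be admissible and let $\xi_0,c_1,\dots,c_{M-1}$ be arbitrary. Then \eqref{hirota} has $M$ zeros in $x$ modulo $L$. They form a uniform solution of \eqref{dRS}, with denominators cleared, in each of the variables $m$ and $h$. Every uniform orbit of type $\Lambda$ with an ordinary first step is of this form.
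\end{theorem}

For $c=0$ the zeros form the moving crystal $\Lambda-\xi_0-m\ven-h\ld$, on which no factor of \eqref{dRS} vanishes. The same is therefore true for all $c$ outside a countable union of proper analytic subsets. For $M=2$ and $G=\{0,\nu_1\}$, the zeros are the solutions of $\sqrt{\wp(\xi)-\wp(\nu_1)}=\text{const}\cdot\mu_1(\ven)^{-m}$, where $\wp$ belongs to $\Lambda$.

Now put $h=0$ and suppose that $|\mu_r(\ven)|\ne1$ for all $r$. Let $I_+$ and $I_-$ consist of those $r$ with $c_r\neq0$ for which $|\mu_r(\ven)|>1$ and $|\mu_r(\ven)|<1$, respectively. As $m\to\pm\infty$ with $\xi$ bounded, the term $I=I_\pm$ dominates \eqref{hirota}. By Hurwitz's theorem, as subsets of $\CC/L$,
\begin{equation}\label{limit}
\{x_i(m)+m\ven\}\ \longrightarrow\ (\Lambda-\xi_0-g_{I_\pm})/L,\qquad m\to\pm\infty .
\end{equation}

Conversely, take a uniform orbit with $z_m=M\ven$ for which $\{x_i(m)+m\ven\}$ tends to a translate $X$ of $\Lambda/L$. By \eqref{R} and \eqref{v}, the $H_r$ are functions of the pair $(x,\wh x)$. They are unchanged by permutations, by a common translation, and by changes of representatives that preserve $\sum_i(x_i-\wh x_i)$. Since they are conserved, they equal their values on the pair $(X,X-\ven)$.

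That pair is produced by the seed, so \eqref{type} holds with $tP(\ven)=1$. The first step is ordinary, because $\ven$ is not resonant. The construction of Section 4.4 then applies with $\ven_m=\ven$. We conclude:

\begin{corollary}\label{cor:asy}
In the nodal case, let $\ven$ be admissible with $|\mu_r(\ven)|\ne1$ for all $r$. For a uniform orbit with $z_m=M\ven$, the set $\{x_i(m)+m\ven\}$ tends to a translate of $\Lambda/L$ as $m\to\infty$ if and only if the orbit is given by \eqref{hirota}. Continued to negative $m$ by this formula, it also comes from a moving crystal. By \eqref{limit}, the outgoing and incoming crystals differ by the translation $g_{I_-}-g_{I_+}$, which lies in the finite group $G$.
\end{corollary}

\section{Summary}

We have shown that the elliptic solitons of the lattice KP equation reduce to the discrete-time elliptic Ruijsenaars model when their rapidities obey the resonance condition \eqref{res}. The particles then live on a torus that covers the torus of the seed, and their number is the degree of the cover. The states obtained are exactly those with an irreducible spectral curve of geometric genus one. This proves the connection conjectured in \cite{YN}, and it also marks its limit: generic positions are allowed, but the momenta must satisfy $M-1$ conditions. For $M\ge2$, a generic orbit is therefore not an elliptic soliton.

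Theorem \ref{thm:main} concerns only the level sets of the integrals $H_r$, so it describes the same level sets in the continuous-time model. We have not treated reality conditions or the spin versions of the model. Outside the nodal case the solutions are given by the determinant \eqref{tau}, which we have not reduced to a single formula of Hirota type.

\end{document}
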